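\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}

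\begin{document}

\begin{center}
{\large \bfseries \MakeUppercase{K3 surfaces with isomorphic groups\\ of derived autoequivalences}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, apart from finitely many lattices, the abstract group $\Aut(\D^b(X))$ determines the N\'eron--Severi lattice of a complex projective K3 surface $X$ of Picard rank at least $12$. The same holds among elliptic K3 surfaces with a section. In Picard rank $20$ this recovers the surface itself up to Galois conjugation.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective K3 surface. In this work we ask how much of $X$ can be read off from $\Aut(\D^b(X))$, regarded as an abstract group. The model for an answer is the rigidity of mapping class groups, which determine the underlying surfaces except in a few small cases (see \cite{Ivanov}). We obtain the following counterpart.

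\begin{theorem} \label{main}
There is a finite set $\Ec$ of lattices with the following property. Let $X$ and $Y$ be complex projective K3 surfaces whose N\'eron--Severi lattices are not in $\Ec$. Assume that $\rho(X) \geqslant 12$, or that both surfaces admit an elliptic fibration with a section. If the groups $\Aut(\D^b(X))$ and $\Aut(\D^b(Y))$ are isomorphic, then $\NS(X) \cong \NS(Y)$.
\end{theorem}

Here $\rho$ denotes the Picard rank. The isomorphism of groups is not required to respect spherical twists, standard autoequivalences or the action on cohomology.

Conjugating $X$ by a field automorphism of $\CC$ does not change the group, so $X$ can at best be recovered up to such a Galois conjugation. In the maximal Picard rank this is achieved.

\begin{corollary} \label{singular}
There is a finite set of K3 surfaces of Picard rank $20$ outside which two surfaces of this rank have isomorphic groups of derived autoequivalences if and only if they are Galois conjugate.
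\end{corollary}

Our starting point is the theorem of Savelyeva \cite{Savelyeva}, completing work of Barbacovi and Kikuta \cite{BK}, that the center of $\Aut(\D^b(X))$ equals $\Aut^t(X) \times \Z \cdot [1]$. Here $\Aut^t(X)$ is the finite group of automorphisms acting trivially on $\NS(X)$. Thus the abstract group knows the shift, up to sign and torsion. We show that the shift in turn pins down the Mukai lattice.

In Picard rank one the group was computed by Bayer and Bridgeland \cite{BB}. In general, Bridgeland's conjecture \cite[Conj.~1.2]{Bridgeland} predicts that it is an extension of an arithmetic group by the fundamental group of a hyperplane complement. Fan, Lee and Li \cite{FLL} and Ouchi \cite{Ouchi} have recently published steps towards the conjecture and announced further proofs. We use neither the conjecture nor these announcements. The conjecture would also not reduce Theorem \ref{main} to Mostow--Margulis rigidity, because an abstract isomorphism has no evident reason to preserve the kernel of the extension. For rigidity results on the smaller groups $\Aut(X)$, obtained by different methods, see \cite{Kikuta}.\\[-5pt]

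Call $X$ \emph{admissible} if it has an elliptic fibration with a section and irreducible fibers, whose fiber class is not fixed by all of $\Aut(X)$. The proof shows that the conclusion of Theorem \ref{main} holds for any two admissible surfaces. The set $\Ec$ consists of the N\'eron--Severi lattices of the elliptic K3 surfaces with a section that are not admissible. Most of the work goes into the following statement about homomorphisms, in which $N(X)$ is the algebraic Mukai lattice and $\Phi^N$ is the action of $\Phi$ on it.

\begin{proposition} \label{technical}
Let $X$ be admissible and let $Y$ be any projective K3 surface with $\rho(Y) \leqslant \rho(X)$. Let
$$\varphi \colon \Aut(\D^b(X)) \to \Aut(\D^b(Y))$$
be a homomorphism with $\varphi([1]) \in \Aut^t(Y) \cdot [\pm 1]$. Then $\rho(Y) = \rho(X)$, and there is an isometric embedding $h \colon N(X) \to N(Y)$ such that
$$\varphi(\Phi)^N \circ h = \pm\, h \circ \Phi^N$$
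for every $\Phi$ in the subgroup generated by $[1]$, $\Aut(X)$, $\Pic(X)$ and the spherical twist $T_{\Oc_X}$.
\end{proposition}

The main difficulty is to exclude that $\varphi(\Pic(X))$ acts on $N(Y)$ through a finite group. The elliptic fibration provides a sixth root and a fourth root of $[2]$ whose quotient is a line bundle. We prove that on any K3 surface a root of a shift rotates a positive plane of the Mukai lattice by the expected angle. An elementary inequality then shows that the image of this line bundle cannot fix a positive plane, whereas a finite action would force it to do so.

The method says nothing about pairs of surfaces neither of which is admissible, and we do not know whether the exceptions in Theorem \ref{main} are necessary.\\[-5pt]

Throughout the text we use the following notation. The pairing on $N(X) = \Z \oplus \NS(X) \oplus \Z$ is $((r,l,k),(r',l',k')) = l \cdot l' - rk' - r'k$. We put $e = (0,0,1)$, $e' = (1,0,0)$ and $U = \Z e \oplus \Z e'$. For vectors $u$, $w$ of a quadratic space, $u \wedge w$ is the skew endomorphism $x \mapsto (w,x)u - (u,x)w$. A line bundle $L$ is identified with the functor $- \otimes L$, so that $L^N = \exp(e \wedge c_1(L))$.

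We write $\Phi^H$ for the action on $H^*(X,\Z)$ and $\Aut_0(\D^b(X))$ for the kernel of this action. Recall that $\Phi^N$ preserves the orientation of positive planes \cite{HMS}. The group $\Aut(\D^b(X))$ acts on the transcendental lattice through a finite cyclic group \cite[Ch.~3]{Lectures}, and hence also acts on the discriminant group of $N(X)$ through a cyclic group.

\section{Isometries in signature $(2,m)$}

Here we collect the linear algebra that will be needed. Let $V$ be a real quadratic space of signature $(2,m)$ with $m \geqslant 1$. The first statement is an inequality of Milnor--Wood type for the modular group (compare \cite{BIW}), which can be proved by hand.

\begin{proposition} \label{modular}
Let $x, y \in \Or(V)$ satisfy $x^3 = y^2$ and $y^4 = 1$. Suppose that $x$ preserves a positive plane $P$ and rotates it by $\pm \pi/3$. Then
\begin{itemize} \setlength\itemsep{-2pt}
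\item[\rm{(i)}] $x^{-1}y$ fixes no vector of positive square;
\item[\rm{(ii)}] $y$ preserves no isotropic line.
\end{itemize}
\end{proposition}

\begin{proof}
The involution $x^3 = y^2$ commutes with $x$ and $y$. Let $V = V_+ \oplus V_-$ be its eigenspace decomposition. As $P \subset V_-$, the space $V_+$ is negative definite. A real eigenvector of $y$ has eigenvalue $\pm 1$ and so lies in $V_+$. This gives (ii).

For (i), let $xu = yu$. The component of $u$ in $V_-$ satisfies the same equation and has square at least $u^2$, so we may assume $u \in V_-$. There is an orthogonal decomposition
$$V_- = V_1 \oplus V_2, \qquad V_1 = \ker(x+1), \qquad V_2 = \ker(x^2 - x + 1).$$
Since $P \subset V_2$, the space $V_1$ is negative definite. Write $u = u_1 + u_2$ accordingly. We have $y^{-1} = -y$ on $V_-$ and $x + x^{-1} = 1$ on $V_2$, whence
$$0 = (u,yu) = (u,xu) = -u_1^2 + \tfrac12 u_2^2.$$
Therefore $u^2 = 3u_1^2 \leqslant 0$.
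\end{proof}

The second statement is standard.

\begin{lemma} \label{abelian}
Let $\uu \subset \so(V)$ be an abelian subalgebra consisting of nilpotent endomorphisms, with $\dim \uu \geqslant \max(m,2)$. Then $\dim \uu = m$ and $\uu = u \wedge u^\perp$ for an isotropic vector $u$. The line $\R u$ is the common kernel of the elements of $\uu$, and the centralizer of $\uu$ in $\Or(V)$ is $\pm \exp \uu$.
\end{lemma}

\begin{proof}
The algebra $\uu$ lies in the nilradical of a minimal parabolic subalgebra. For $m = 1$ this nilradical is a line, so $m \geqslant 2$. It then has the form $(u \wedge u^\perp) \oplus (u_2 \wedge W)$, where $u$ and $u_2$ span an isotropic plane $\Pi$ and $W$ is a complement to $\Pi$ in $\Pi^\perp$.

Let $u_2 \wedge C$, with $C \subset W$, be the projection of $\uu$ to the second summand, and suppose $C \ne 0$. If $u \wedge w \in \uu$, then commutativity gives $(u_2 \wedge c)(w) \in \R u$ for all $c \in C$. Hence $w$ is orthogonal to $u_2$ and to $C$. The classes of such $w$ form a subspace of $u^\perp/u$ of dimension $m - 1 - \dim C$, so $\dim \uu \leqslant m-1$, a contradiction. Thus $\uu \subset u \wedge u^\perp$, and equality follows by comparing dimensions.

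The common kernel is $(u^\perp)^\perp = \R u$. An isometry $g$ centralizing $\uu$ therefore multiplies $u$ by a scalar $\alpha$, and it acts on $u^\perp/u$ by $\alpha^{-1}$. Hence $\alpha = \pm 1$. The isometry $\alpha g$ is trivial on $u$ and on $u^\perp/u$, so it belongs to $\exp \uu$.
\end{proof}

\section{Counting shifts}

Let $Y$ be a projective K3 surface with $\rho(Y) \geqslant 2$, and abbreviate $\Aut_0 = \Aut_0(\D^b(Y))$. Bridgeland's conjecture would attach a winding number to every element of $\Aut_0$. The aim of this section is to construct this number unconditionally.

\begin{proposition} \label{nu}
There is a homomorphism $\nu \colon \Aut_0 \to \Z$, invariant under conjugation by $\Aut(\D^b(Y))$, such that $\nu([2]) = 1$ and $\nu(T_S^2) = 0$ for every spherical object $S$.
\end{proposition}

The idea of simplifying an autoequivalence by deforming it to a non-algebraic K3 surface is due to Huybrechts, Macr\`i and Stellari \cite{HMS}; see also \cite{Chow}. To obtain invariance under conjugation we compare this deformation with deformations to Picard rank one.

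The following lemma is well known (compare \cite{HMS} and \cite[Sect.~6]{LO}), and we recall the argument. The de Rham cohomology of a formal deformation of $Y$ over a ring $A$ is identified with $H^*(Y,\CC) \otimes A$ by the Gauss--Manin connection. The \emph{period} of the deformation is the line $F^2H^2$ in this module.

\begin{lemma} \label{extension}
Let $\Phi \in \Aut(\D^b(Y))$, and let $\Yc$ be a formal deformation of $Y$ over a complete local noetherian $\CC$-algebra. Assume that the determinants of $\Phi(\Oc_y)$ and $\Phi(\Oc_Y)$ extend to $\Yc$. Then there is a formal deformation $\Yc'$ of $Y$ such that the kernel of $\Phi$ extends to the kernel of a relative equivalence from $\Yc'$ to $\Yc$. For given $\Yc'$ the extension is unique up to isomorphism. Moreover, $\Phi^H$ maps the period of $\Yc'$ to the period of $\Yc$.
\end{lemma}

\begin{proof}
We work over the artinian quotients of the base. Let $E$ be a simple complex without negative self-extensions. By Serre duality the trace $\Ext^2(E,E) \to H^2(\Oc_Y)$ is an isomorphism, and it takes the obstruction to deforming $E$ to the obstruction to deforming $\det E$ (see \cite{HT_obstruction}). Hence $\Phi(\Oc_Y)$ extends to a complex $\mathcal{S}$ on $\Yc$, and the relative moduli space of such complexes \cite{Lieblich} is smooth over the base at the points $\Phi(\Oc_y)$.

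These points form an open subspace of the special fiber isomorphic to $Y$, and so they define a deformation $\Yc'$. The relative derived Hom from $\mathcal{S}$ to the twisted universal complex is a twisted line bundle on $\Yc'$. Tensoring the universal complex by its inverse gives an untwisted extension of the kernel of $\Phi$. It defines a relative equivalence because it does so on the special fiber.

Uniqueness holds because the first self-extension group of the kernel is $\mathrm{HH}^1(Y) = 0$. The last claim holds because the Mukai vector of the extended kernel is horizontal and its component of degree $2i$ lies in $F^i$.
\end{proof}

From now on $\Yc$ is the universal formal deformation of $Y$, over $R = \CC[[t_1, \ldots, t_{20}]]$. If $\Phi^H$ fixes $e$ and $e'$, then Lemma \ref{extension} applies. By the local Torelli theorem, $\Yc'$ is then the pullback of $\Yc$ under an automorphism of $R$, and this automorphism is trivial when $\Phi \in \Aut_0$. Thus each $\Phi \in \Aut_0$ has a unique extension $\Phi_R$ to a kernel on $\Yc \times_R \Yc$, and extension is compatible with composition.

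The complexes $\mathbf{R}\Hom(\Phi_R,\Psi_R)$ are perfect over $R$ and commute with base change. Since $\mathrm{HH}^*(Y)$ lives in even non-negative degrees, $\Phi_R$ has no negative self-extensions and $\Hom(\Phi_R,\Phi_R) = R$. We call $\Phi$ \emph{generically trivial} if there are morphisms
$$\id_R \xrightarrow{\ \alpha\ } \Phi_R \xrightarrow{\ \beta\ } \id_R, \qquad \beta\alpha = r \in R \setminus \{0\}.$$
In this case $\beta(\alpha\beta)\alpha = r^2$ shows that $\alpha\beta = r$ as well. Convolving such morphisms with other kernels, we see that the generically trivial elements form a normal subgroup $J \subset \Aut_0$. For the same reason, $J$ is normalized by every autoequivalence that extends to a relative equivalence from a pullback of $\Yc$ under an automorphism of $R$ to $\Yc$. In particular $J$ is normalized by $T_{\Oc_Y}$ and by the twists $T_{\Oc_C(-1)}$ in smooth rational curves $C$.

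\begin{lemma} \label{independent}
If $T_{\Oc_Y}^{2a}[2b] \in J$, then $a = b = 0$.
\end{lemma}

\begin{proof}
We may assume $a \geqslant 0$. Choose a section of $\Yc \times_R \Yc$ disjoint from the diagonal. The restriction of $\id_R$ to it is zero, so the restriction of a generically trivial kernel has torsion cohomology.

Let $K_i$ be the restriction of the kernel of the relative twist $T_{\Oc}^i$. Since $T_{\Oc}(\Oc) = \Oc[-1]$, applying $T_{\Oc}^i$ to the triangle defining $T_{\Oc}$ gives triangles
$$K_i \to K_{i+1} \to R[1-i] \to K_i[1], \qquad K_0 = 0.$$
Inductively, the last arrow vanishes for degree reasons and $K_i = \bigoplus_{0 \leqslant j < i} R[1-j]$. Hence $a = 0$. Then $b = 0$, as $\id_R$ has no negative self-extensions.
\end{proof}

Let $H$ be a primitive ample class. An \emph{$H$-family} is a smooth projective family $\Zc$ over $\CC[[t]]$ with special fiber $Y$, such that $H$ extends to $\Zc$ and generates the Picard group of the geometric generic fiber $Z$. The base field of $Z$ is isomorphic to $\CC$, so we treat $Z$ as a complex K3 surface. Pulling $\Phi_R$ back to $\CC[[t]]$, algebraizing it \cite[Prop.~3.6.1]{Lieblich} and restricting to $Z$, we obtain a homomorphism
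$$\gen_{\Zc} \colon \Aut_0 \to \Aut_0(\D^b(Z)).$$
Its image is cohomologically trivial because cycle classes commute with specialization.

By \cite[Thm.~1.4]{BB}, the target is the product of $\Z \cdot [2]$ and the free group on the elements $T_A^2$, where $A$ runs over the spherical vector bundles on $Z$. Let $\nu_{\Zc} \colon \Aut_0 \to \Z$ be the composition of $\gen_{\Zc}$ with the first projection.

\begin{lemma} \label{generation}
For every $H$-family $\Zc$ we have $\ker \gen_{\Zc} \subset J$. The group $\Aut_0$ is generated by $\ker \gen_{\Zc}$, by $[2]$, and by the elements $T_A^2$, where $A$ is a spherical bundle on $Y$ with $c_1(A) \in \Z H$ and either $A = \Oc_Y$ or $c_1(A) \ne 0$.
\end{lemma}

\begin{proof}
Let $\Phi \in \ker \gen_{\Zc}$ and let $\mathfrak{p}$ be the kernel of $R \to \CC[[t]]$. After a field extension, the fiber of $\mathbf{R}\Hom(\id_R,\Phi_R)$ at $\mathfrak{p}$ has cohomology $\mathrm{HH}^*(Z)$, which is concentrated in even degrees. The minimal free model of this complex over $R_{\mathfrak{p}}$ therefore has zero differential. Clearing denominators, we find $\alpha \colon \id_R \to \Phi_R$ that is non-zero on $Z$, and hence is an isomorphism there. In the same way we find $\beta \colon \Phi_R \to \id_R$ that is an isomorphism on $Z$. Then $\beta\alpha \ne 0$, so $\Phi \in J$.

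A spherical bundle on $Z$ is stable and is determined by its Mukai vector \cite{Mukai}. By \cite{Kuleshov} there is a spherical bundle $A$ on $Y$ with the same Mukai vector. If the first Chern class is zero, this vector is $(1,0,1)$ and we take $A = \Oc_Y$. As $\det A$ extends to $\Zc$, so does $A$, and the extension restricts to the given bundle on $Z$. The images of these $T_A^2$ and of $[2]$ thus generate $\Aut_0(\D^b(Z))$.
\end{proof}

\begin{lemma} \label{twists}
For every primitive ample class $H$ there exists an $H$-family. If $S$ is a spherical object with $c_1(S) \ne 0$, then $T_S^2 \in J$.
\end{lemma}

\begin{proof}
Choose $\kappa \in H^1(\mathcal{T}_Y)$ with $\kappa \cdot H = 0$ and $\kappa \cdot l \ne 0$ for all $l \in \NS(Y) \setminus \Z H$. The moduli stack of polarized K3 surfaces is smooth. So there is a polarized family $\mathcal{W}$ over a smooth pointed curve, with special fiber $j \colon Y \to \mathcal{W}$ and Kodaira--Spencer class $\kappa$. Let $\Zc$ be its base change to the completed local ring. A class specialized from the geometric generic fiber is orthogonal to the period of $\Zc$, and hence is killed by $\kappa$. Thus $\Zc$ is an $H$-family.

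Given $S$, we use $\rho(Y) \geqslant 2$ to choose $H$ with $c_1(S) \notin \Z H$. Then $S$ is obstructed in the direction $\kappa$. By a result of Huybrechts and Thomas \cite[Props.~1.4, 2.7 and 2.9]{HT_P}, the object $j_*S$ is spherical, and the autoequivalence $F = T_{j_*S}$ satisfies $F \circ j_* \cong j_* \circ T_S^2$. Passing to left adjoints gives $j^* \circ F \cong T_S^2 \circ j^*$.

It follows that $F(H^k)$ is a deformation of the rigid object $T_S^2(H^k)$, and it is isomorphic to $H^k$ away from the special fiber. The image of $H^k$ under the extension of $T_S^2$ to $\Zc$ is another deformation of the same object, so the two agree on $\Zc$. Therefore $\gen_{\Zc}(T_S^2)$ fixes $H^k$ for all $k \in \Z$. An autoequivalence with this property sends points to points and fixes $\Oc_Z$, so it comes from an automorphism of $Z$. Being cohomologically trivial, it is the identity. Lemma \ref{generation} now gives $T_S^2 \in J$.
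\end{proof}

We can now construct $\nu$.

\begin{proof}[Proof of Proposition \ref{nu}]
By Lemmas \ref{independent}, \ref{generation} and \ref{twists}, the group $\Aut_0/J$ is free abelian with basis $T_{\Oc_Y}^2$ and $[2]$. Define $\nu$ to be the coefficient of $[2]$. For any $H$-family $\Zc$, the homomorphisms $\nu$ and $\nu_{\Zc}$ agree on the generators of Lemma \ref{generation}, so $\nu = \nu_{\Zc}$.

The line bundle $H$ extends to $\Zc$, and tensoring by it permutes the spherical bundles on $Z$. Hence $\nu$ is invariant under conjugation by $H$. As $H$ was an arbitrary primitive ample class, $\nu$ is invariant under $\Pic(Y)$. A spherical object with $c_1 = 0$ has non-zero rank, so it acquires a non-zero $c_1$ after tensoring by $H$. Lemma \ref{twists} therefore gives $\nu(T_S^2) = 0$ for all spherical $S$.

Conjugation by any autoequivalence $\Psi$ fixes $[2]$ and permutes the squares of spherical twists. By Lemma \ref{generation}, it preserves $\nu$ as soon as
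\begin{equation} \label{criterion}
\Psi \, (\ker \gen_{\Zc'}) \, \Psi^{-1} \subset J
\end{equation}
for one $H'$-family $\Zc'$. This holds if $\Psi$ normalizes $J$. In proving invariance under $\Psi$, we may therefore compose $\Psi$ on either side with shifts, line bundles, $T_{\Oc_Y}$ and the twists $T_{\Oc_C(-1)}$.

We use this freedom as in the proof of the derived Torelli theorem. Write $v = \Psi^H(e) = (r,l,k)$. We first arrange $r > 0$. As $(v,\Psi^H(e')) = -1$, the integers $r$, $k$ and $l \cdot L$, for $L \in \Pic(Y)$, have no common factor. Tensoring by $L$ replaces $l$ by $l + rL$, and replaces $k$ by $k + l \cdot L$ modulo $r$. We can thus achieve $\gcd(r,k) = 1$. Adding to $L$ a large multiple of $r$ times an ample class, we also achieve that $l$ is a positive multiple of a primitive ample class $H$.

Choose $w_0 \in U$ with $(v,w_0) = -1$. The vector $w = w_0 + \frac12 w_0^2 \, v$ lies in $U \oplus \Z H$, is isotropic, and satisfies $(v,w) = -1$. Its preimage under $\Psi^H$ is isotropic of rank one, so it equals $L^N(e')$ for a line bundle $L$. After replacing $\Psi$ by $\Psi \circ L$ we have $\Psi^H(U) \subset U \oplus \Z H$. Consequently
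$$(\Psi^H)^{-1}(U \oplus \Z H) = U \oplus \Z H'$$
for a primitive class $H'$ in the positive cone. The orthogonal complements of $H$ and $H'$ in $\NS(Y)$ are isometric, so neither contains a $(-2)$-class. Composing on the right with twists $T_{\Oc_C(-1)}$, we may assume that $H'$ is ample.

Now apply Lemma \ref{extension} to $\Psi$ and an $H$-family $\Zc$. The period of the resulting deformation $\Zc'$ is orthogonal to $H'$. Hence $H'$ extends, and both $\Zc'$ and the extended kernel are algebraizable. The two geometric generic fibers are derived equivalent, so both have Picard rank one, and $\Zc'$ is an $H'$-family. By uniqueness of extensions, conjugation by $\Psi$ maps $\ker \gen_{\Zc'}$ into $\ker \gen_{\Zc} \subset J$. This is \eqref{criterion}.
\end{proof}

\section{Stability conditions and rotations}

In this section we relate $\nu$ to the action on the Mukai lattice. Let $Y$ be any projective K3 surface.

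We recall some facts from \cite{Bridgeland}. Consider the vectors in $N(Y) \otimes \CC$ whose real and imaginary parts span a positive plane. Let $\Pc^+$ be the component of this set that contains $\exp(i\omega)$ for ample $\omega$. Let $\Pc_0^+ \subset \Pc^+$ be the complement of the hyperplanes $\delta^\perp$ with $\delta \in N(Y)$ and $\delta^2 = -2$. The distinguished component $\Sigma$ of the space of stability conditions is a Galois covering of $\Pc_0^+$, and its group is the stabilizer of $\Sigma$ in $\Aut_0(\D^b(Y))$ \cite[Thm.~1.1]{Bridgeland}.

The loop given by multiplication by unit complex numbers generates $\pi_1(\Pc^+) \cong \Z$ and has monodromy $[\pm 2]$. By the description of the boundary of the geometric chamber \cite[Thm.~12.1]{Bridgeland}, a small loop around a hyperplane $\delta^\perp$ has monodromy $T_S^{\pm 2}$ for a spherical object $S$. Finally, every autoequivalence has the same action on cohomology as one that preserves $\Sigma$ \cite[Prop.~7.9]{Hartmann}.

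If $\rho(Y) = 1$, then $\Sigma$ is simply connected and preserved by all autoequivalences \cite[Thm.~1.3]{BB}. In this case we define $\nu$ as the map $\pi_1(\Pc_0^+) \to \pi_1(\Pc^+) \cong \Z$, normalized by $\nu([2]) = 1$. It is again invariant under conjugation.

Suppose that $\Phi^N$ has finite order. Then $\Phi^k \in \Aut_0(\D^b(Y))$ for some $k > 0$, and we put
$$\rot(\Phi) = \frac{2\nu(\Phi^k)}{k} \in \Q.$$
This number does not depend on $k$, is invariant under conjugation, and is additive on commuting elements. It vanishes on autoequivalences of finite order, and $\rot([1]) = 1$. Note also that an isometry of finite order always preserves a positive plane.

\begin{proposition} \label{rotation}
If $\Phi^N$ has finite order, then it acts on each invariant positive plane $P \subset N(Y) \otimes \R$ as a rotation by the angle $\pm \pi \, \rot(\Phi)$.
\end{proposition}

\begin{proof}
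Write $\Phi = \Psi \Theta$, where $\Psi$ preserves $\Sigma$ and $\Theta \in \Aut_0(\D^b(Y))$. Then $\Phi^k$ is the product of $\Psi^k$ and $k$ conjugates of $\Theta$. The invariance of $\nu$ gives $\rot(\Phi) = \rot(\Psi) + 2\nu(\Theta)$. We may thus assume that $\Phi$ preserves $\Sigma$.

Choose $\Omega_0 \in \Pc^+ \cap (P \otimes \CC)$ with $\Omega_0^2 = 0$. Then $\Phi^N(\Omega_0) = \exp(i\theta)\,\Omega_0$, where $\pm\theta$ is the angle of rotation. The function $F(\Omega) = (\Omega, \overline{\Omega}_0)$ has no zeros on $\Pc^+$, because orthogonal projection to $P$ preserves the orientation of positive planes. It induces an isomorphism $\pi_1(\Pc^+) \to \pi_1(\CC^*)$ and satisfies $F \circ \Phi^N = \exp(i\theta) F$.

The group $\pi_1(\Pc_0^+)$ is generated by the loops described above. Evaluating on these generators, we see that the winding number of $F$ along any loop equals, up to a fixed sign, the value of $\nu$ on its monodromy.

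Take $\sigma \in \Sigma$ and a path $\gamma$ from $\sigma$ to $\Phi(\sigma)$. Along each of the paths $\gamma, \Phi(\gamma), \ldots, \Phi^{k-1}(\gamma)$, the argument of $F$ changes by the same amount $\theta' \equiv \theta \pmod{2\pi}$. Their concatenation projects to a loop with monodromy $\Phi^k$. Hence $k\theta' = \pm 2\pi\nu(\Phi^k)$.
\end{proof}

\section{Elliptic K3 surfaces}

We next extract two properties of $\Aut(\D^b(X))$ from admissibility. Let $p \colon X \to \mathbb{P}^1$ be an elliptic fibration with irreducible fibers, section $s$ and fiber class $f$. Put
$$T = T_{\Oc_X}, \qquad z = \Oc_X(f), \qquad a = \Oc_X(s+f), \qquad b = TzT.$$
The following lemma is a normalization of the familiar action of the braid group by relative Fourier--Mukai transforms.

\begin{lemma} \label{braid}
We have $aba = bab$ and $(ab)^6 = [2]$. Thus $x = ab$ and $y = aba$ satisfy
$$x^3 = y^2, \qquad y^4 = [2], \qquad x^{-1}y = a.$$
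\end{lemma}

\begin{proof}
Let $b_0$ be the transform with kernel $\mathcal{I}_\Delta[1]$ on $X \times_{\mathbb{P}^1} X$. It is an autoequivalence by \cite{BuK_relative}. We first check that $b = b_0 z$, that is, $b_0 = T \circ T_{\Oc_X(f)}$.

For a point $q$ on a fiber $F$ we have $T_{\Oc_X(f)}(\Oc_q) = \mathcal{I}_q(f)[1]$. The only cohomology of $\mathcal{I}_q(f)$ is the line spanned by the equation of $F$. So $T(\mathcal{I}_q(f))$ is the ideal sheaf of $q$ in $F$, and the two functors agree on all points. They therefore differ by a line bundle. This line bundle is trivial, because both functors send $(1,0,1)$ to $(1,-2f,1)$.

It follows that $a$ and $b$ have kernels on the fiber product. On each fiber $F$ they restrict to the spherical twists in $\Oc_{s \cap F}$ and in $\Oc_F$. On an irreducible curve of arithmetic genus one these two twists satisfy the stated relations (see \cite{ST}, \cite{BuK_curves}). Hence each of $(bab)^{-1}aba$ and $(ab)^6[-2]$ fixes all sheaves $\Oc_q$ and $\Oc_F$, and so is a power of $z$.

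Since $z^N$ has infinite order, it remains to check the relations on $N(X)$. Put $s' = s+f$, so that $s'^2 = 0$ and $s' \cdot f = 1$. Both $a^N$ and $b^N$ are trivial on the orthogonal complement of $\langle e, f, s', e' \rangle$. On each of the planes with bases $(e,f)$ and $(s',e')$ they act by
$$\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix},$$
and these matrices satisfy the required relations.
\end{proof}

\begin{lemma} \label{irreducible}
If $X$ is admissible, then $\rho(X) \geqslant 3$ and every subgroup of finite index in $\Aut(X)$ acts irreducibly on $\NS(X) \otimes \CC$.
\end{lemma}

\begin{proof}
Let $f' \ne f$ be the image of $f$ under an automorphism. If $\rho(X) = 2$, then $\NS(X) = \langle s,f \rangle$ has only one primitive nef isotropic class. Hence $\rho(X) \geqslant 3$.

By the Shioda--Tate formula, the group of translations by sections of $p$ has rank $\rho(X) - 2$. It acts faithfully on $\NS(X)$, and trivially on $f$ and on $f^\perp/f$. It is therefore a lattice in $\exp(f \wedge f^\perp)$, where orthogonals are taken in $\NS(X) \otimes \R$. The same holds for $f'$. So the Lie algebra of the Zariski closure of any subgroup of finite index contains the opposite nilradicals $f \wedge f^\perp$ and $f' \wedge f'^\perp$. These generate $\so(\NS(X) \otimes \R)$, whose standard representation is absolutely irreducible.
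\end{proof}

\section{Recovering the lattice}

We now combine the preceding sections. Let $X$, $Y$ and $\varphi$ be as in Proposition \ref{technical}. Put $V = N(Y) \otimes \R$, and write $\overline{\Phi} = \varphi(\Phi)^N \in \Or(V)$ for $\Phi \in \Aut(\D^b(X))$.

By Lemma \ref{braid} and the assumption on $\varphi([1])$, we have $\bar x^3 = \bar y^2$, $\bar y^4 = 1$ and $\rot(\varphi(x)) = \pm 1/3$. Proposition \ref{rotation} then shows that $\bar x$ and $\bar y$ satisfy the hypotheses of Proposition \ref{modular}.

\begin{lemma} \label{unipotent}
A subgroup of finite index in $\Pic(X)$ acts unipotently on $V$. Its logarithm extends to an injective linear map $\lambda \colon \NS(X) \otimes \R \to \so(V)$.
\end{lemma}

\begin{proof}
The finitely many characters of $\Pic(X)$ that occur in $V \otimes \CC$ are permuted by $\Aut(X)$, so they are fixed by a subgroup $G$ of finite index. They are then trivial on all classes $g(l) - l$ with $g \in G$. By Lemma \ref{irreducible} these classes generate a subgroup of finite index in $\Pic(X)$, which proves the first claim.

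The map $\lambda$ is $\Aut(X)$-equivariant, so it is either injective or zero. Suppose it is zero. Then $\Pic(X)$ acts on $V$ through a finite group, and $L \mapsto \rot(\varphi(L))$ is an $\Aut(X)$-invariant homomorphism $\Pic(X) \to \Q$. By Lemma \ref{irreducible} it vanishes. Proposition \ref{rotation} now shows that $\bar a = \bar x^{-1}\bar y$ fixes a positive plane pointwise, which contradicts Proposition \ref{modular}(i).
\end{proof}

\begin{lemma} \label{real}
We have $\rho(Y) = \rho(X)$, and there is an isometry $h \colon N(X) \otimes \R \to V$ with $\overline{\Phi} = \pm\, h \Phi^N h^{-1}$ for $\Phi = T$, for $\Phi \in \Pic(X)$ and for $\Phi \in \Aut(X)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{abelian} to the image $\uu$ of $\lambda$. We get $\rho(Y) = \rho(X)$ and $\lambda(l) = u \wedge j(l)$, where $j \colon \NS(X) \otimes \R \to u^\perp/u$ is a linear isomorphism. The line $\R u$ is rational, being the common kernel of $\uu$. For $L \in \Pic(X)$ the isometry $\overline{L}$ centralizes $\uu$, so it lies in $\pm \exp \uu$. Taking powers shows that $\overline{L} = \pm \exp \lambda(L)$.

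Let $g \in \Aut(X)$. The integral isometry $\bar g$ normalizes $\uu$, so $\bar g u = \pm u$. Let $g^\flat = \pm \bar g$, with the sign chosen so that $g^\flat u = u$. Then $g^\flat j(l) = j(g(l))$. By Lemma \ref{irreducible}, the map $j$ multiplies the intersection form by a constant. This constant is positive, as both forms have signature $(1,\rho(X)-1)$ and $\rho(X) \geqslant 3$.

Put $u' = \overline{T}u$. Since $T$ commutes with $\Aut(X)$, the vector $u'$ is fixed by all $g^\flat$. If $(u,u') = 0$, then the class of $u'$ in $u^\perp/u$ is invariant and therefore zero. In that case $\overline{T}$ and all $\overline{L}$ preserve $\R u$. Then so does $\bar y$, contrary to Proposition \ref{modular}(ii). Hence $(u,u') \ne 0$, and we have an orthogonal decomposition
$$V = \langle u,u' \rangle \oplus V_0, \qquad V_0 \cong u^\perp/u.$$

The first summand is the space of vectors fixed by all $g^\flat$, so $\overline{T}$ preserves both summands. It interchanges $u$ and $u'$. By Lemma \ref{irreducible} and Schur's lemma it acts on $V_0$ by a sign $\eta$. Thus $\eta\overline{T}$ is the reflection in $u - \eta u'$. As it preserves the orientation of positive planes, this vector has negative square, that is, $\eta(u,u') > 0$.

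Rescale $u$, and with it $u'$ and $j$, so that $\eta(u,u') = 1$. Let $c > 0$ be such that $j/c$ is an isometry onto $V_0$. Define the isometry $h$ by
$$h(e) = u, \qquad h(e') = -\eta u', \qquad h(l) = j(l)/c \quad \text{for } l \in \NS(X).$$
By construction,
$$h^{-1}\overline{T}h = \pm T^N, \qquad h^{-1}\bar g h = \pm g^N, \qquad h^{-1}\overline{L}h = \pm \exp(c \, e \wedge c_1(L)).$$

It remains to show $c = 1$. On the plane with basis $(h(e),h(f))$, the isometries $\bar a$ and $\bar b$ act, up to sign, by the matrices $A = \left(\begin{smallmatrix} 1 & c \\ 0 & 1 \end{smallmatrix}\right)$ and $B = \left(\begin{smallmatrix} 1 & 0 \\ -c & 1 \end{smallmatrix}\right)$. We compute
$$ABA = \begin{pmatrix} 1-c^2 & 2c-c^3 \\ -c & 1-c^2 \end{pmatrix}, \qquad BAB = \begin{pmatrix} 1-c^2 & c \\ c^3-2c & 1-c^2 \end{pmatrix}.$$
The braid relation gives $ABA = \pm BAB$, and either sign forces $c = 1$.
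\end{proof}

The last step is to see that $h$ is integral.

\begin{proof}[Proof of Proposition \ref{technical}]
Write $N = N(X)$. The lattice $h^{-1}(N(Y)) \subset N \otimes \R$ is invariant under $\Pic(X)$ and under $T^N$, which is the reflection $w \mapsto w + (w,\delta)\delta$ in $\delta = (1,0,1)$. In particular it meets $\R\delta$ non-trivially. Let $M$ be its positive real multiple with $M \cap \R\delta = \Z\delta$. Then $N(Y)$ is isometric to $M$ with the form $\kappa(\,\cdot\,,\cdot\,)$ for some $\kappa > 0$, and $h^{-1}(N(Y)) = \sqrt{\kappa}\, M$.

Invariance under $T^N$ gives $(M,\delta) \subset \Z$. Invariance under $\Pic(X)$ then gives $v(L) \in M$ and $(M,v(L)) \subset \Z$ for the Mukai vector $v(L)$ of every line bundle. These vectors generate $N$, since
$$v(\Oc_X(s+f)) - v(\Oc_X(s)) - v(\Oc_X(f)) + v(\Oc_X) = e.$$
Therefore $N \subset M \subset N^\vee$. Pairing $e$ with $e'$ shows that $\kappa$ is an integer.

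The vector $e/\kappa$ lies in the dual of $M$ with respect to $\kappa(\,\cdot\,,\cdot\,)$. The image under $\varphi$ of the commutator $TzT^{-1}z^{-1}$ acts trivially on the discriminant group of $N(Y)$, because $\Aut(\D^b(Y))$ acts there through a cyclic group. The signs in Lemma \ref{real} cancel in a commutator, so this element sends $e$ to $e - f$. Hence $f/\kappa \in M \subset N^\vee$. Pairing with $s$ yields $\kappa = 1$, and so $h(N) \subset N(Y)$. Finally, both $[1]$ and $\varphi([1])$ act as $-1$.
\end{proof}

We deduce the results of the introduction. Let $\Ec$ be the set of N\'eron--Severi lattices of non-admissible elliptic K3 surfaces with a section. Its finiteness is proved in Proposition \ref{finite} below.

\begin{proof}[Proof of Theorem \ref{main}]
A K3 surface has an elliptic fibration with a section exactly when its N\'eron--Severi lattice contains a copy of $U$, and this is automatic in Picard rank at least $12$ \cite[Ch.~14]{Lectures}. After interchanging the surfaces if necessary, we may thus assume that $\rho(Y) \leqslant \rho(X)$ and that $X$ is admissible.

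Let $\varphi$ be an isomorphism of the two groups. It identifies their centers. By \cite[Thm.~1.1]{Savelyeva}, both $\varphi$ and $\varphi^{-1}$ therefore satisfy the hypothesis on the shift in Proposition \ref{technical}. We obtain $\rho(X) = \rho(Y)$ and an isometric embedding $N(X) \to N(Y)$.

In particular $N(Y) \cong U \oplus U \oplus W$ for some lattice $W$. The lattices $\NS(Y)$ and $U \oplus W$ have the same signature and discriminant form. An even lattice containing $U$ is determined by these invariants \cite[Cor.~1.13.3]{Nikulin_forms}, so $\NS(Y) \cong U \oplus W$. As $\NS(Y) \notin \Ec$, the surface $Y$ is admissible too.

Applying Proposition \ref{technical} to $\varphi^{-1}$ gives an isometric embedding $N(Y) \to N(X)$. Comparing determinants, we see that both embeddings are isomorphisms. Hence $\NS(X)$ and $\NS(Y)$ have the same signature and discriminant form, and so they are isometric.
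\end{proof}

\begin{proof}[Proof of Corollary \ref{singular}]
A K3 surface of Picard rank $20$ is determined by its oriented transcendental lattice \cite{SI}, and the genus of this lattice is determined by the N\'eron--Severi lattice. So only finitely many such surfaces have their N\'eron--Severi lattice in $\Ec$. For two of the remaining surfaces, Theorem \ref{main} shows that an isomorphism of the groups forces the transcendental lattices to lie in the same genus. By a theorem of Sch\"utt \cite{Schutt}, extending work of Shimada \cite{Shimada}, the transcendental lattices of the Galois conjugates of such a surface fill up a whole genus. The two surfaces are therefore conjugate. For the converse, apply the field automorphism to Fourier--Mukai kernels.
\end{proof}

\section{Note on the exceptional lattices}

This last section shows that admissibility fails only rarely.

\begin{proposition} \label{finite}
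Only finitely many lattices occur as N\'eron--Severi lattices of non-admissible elliptic K3 surfaces with a section.
\end{proposition}

\begin{proof}
Discarding the lattice $U$, write $\NS(X) = U \oplus W(-1)$, where $W$ is even and positive definite, of rank $1 \leqslant r \leqslant 18$ and determinant $d$. There are only finitely many such lattices with bounded $d$.

For every $W'$ in the genus of $W$ we have $\NS(X) \cong U \oplus W'(-1)$. This decomposition yields an elliptic fibration with a section and with $f^\perp/f \cong W'(-1)$. Its fibers are irreducible if $W'$ has no roots, that is, no vectors of square $2$. We claim that such a $W'$ exists when $d$ is large. Let $\omega(d)$ be the number of prime divisors of $d$.

For $r = 1$ the claim is clear. For $r = 2$, an even lattice with a root corresponds to the principal binary form of discriminant $-d$. So the claim can fail only if the principal genus consists of one class. There are at most $2^{\omega(d)+1}$ genera, so Siegel's lower bound for class numbers leaves only finitely many such $d$.

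For $r \geqslant 3$ we use Siegel's formula \cite{Siegel}. It says that the weighted average of the number of roots over the genus is $c_r d^{-1/2} \prod_p \alpha_p$, where $c_r$ depends only on $r$ and $\alpha_p$ is the local density of the equation $\frac12 w^2 = 1$. At a solution $w$, the gradient $(w,\cdot\,)$ takes the value $2$ on $w$. Hensel's lemma therefore bounds $\alpha_2$ independently of $W$ and gives $\alpha_p \leqslant 2$ for odd $p$. For $p \nmid 2d$ we have $|\alpha_p - 1| \leqslant p^{-2}$ if $r \geqslant 4$, and $\alpha_p = 1 + \chi(p)/p$ if $r = 3$, where $\chi$ is a non-trivial quadratic character modulo $8d$. As $L(1,\chi) = O(\log d)$, the average number of roots is
$$O\bigl(2^{\omega(d)} \, d^{-1/2} \log d\bigr).$$
This tends to zero, which proves the claim.

Finally, Nikulin \cite{Nikulin_groups} proved that only finitely many lattices $\NS(X)$ of rank at least $3$ have a non-zero invariant sublattice on which $\Aut(X)$ acts through a finite group. For all other lattices, no fiber class is fixed by $\Aut(X)$.
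\end{proof}

\end{document}
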